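\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\partial}

\title[A Short Proof of Parusi\'nski's Theorem]
{A Short Proof of Parusi\'nski's Theorem \\ on Deformations $f(x)+tg(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Parusi\'nski's criterion for the topological
triviality of a real or complex analytic family $f(x)+tg(x)$, which covers
the $\mu$-constant families of this form. The trivialization is the flow of
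one vector field, given by a closed formula and estimated by a few lines of
linear algebra. No {\L}ojasiewicz-type inequality, separate treatment of the
zero set or partition of unity is needed. The argument also applies to
families that are linear in several parameters.
\end{abstract}

\maketitle

This note gives a simple proof of the following theorem of Parusi\'nski
\cite[Theorem 0.1]{parus}.

\begin{thm}\label{triv}
Let $f,g:(\K^n,0)\to(\K,0)$ be analytic germs over $\K=\R$ or $\C$, and put
$F(x,t)=f(x)+tg(x)$, $t\in\K$. Assume that at every point $(x_0,t_0)$ near
the origin with $f(x_0)=g(x_0)=0$ we have
\begin{equation}\label{hyp}
|g(x)|\ll|dF(x,t)| \qquad\text{as}\quad (x,t)\to(x_0,t_0).
\end{equation}
Then $F$ is topologically trivial: there is a germ of homeomorphism
$(x,t)\mapsto(h_t(x),t)$ of $(\K^n\times\K,0)$ such that
\begin{equation*}
F(h_t(x),t)=f(x),\qquad h_t(0)=0,\qquad h_0=\mathrm{id}.
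\end{equation*}
\end{thm}\medskip

Its best known consequence is that a $\mu$-constant family $f+tg$ of isolated
complex singularities is topologically trivial (corollary \ref{mu} below).
For arbitrary $\mu$-constant families with $n\ne3$ this is due to L\^e and
Ramanujam \cite{le-ram} and Timourian \cite{tim}, and rests on the
h-cobordism theorem. A proof for $n=3$, using the minimal model program, is
presented in the recent preprint \cite{openai}. These results do not contain
theorem \ref{triv}, which allows real germs and non-isolated singularities.
Linear families have been studied further by Eyral and Ruas \cite{eyral-ruas},
in terms of L\^e numbers, and by Menegon and Pereira \cite{men-per}, on
singular spaces.

The only earlier proof of theorem \ref{triv} that we know is the original one.
It first establishes a {\L}ojasiewicz-type inequality on $F\inv(0)$ and deduces
from it a lower bound, on that set, for all the combinations $df+\lambda\,dg$,
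$\lambda\in\K$. This bound is used to trivialize $F\inv(0)$ by a vector field
tangent to the levels of $g$. The field is then glued by a partition of unity
to the vector field of Kuo \cite{kuo}, which handles the other levels of $F$.

We keep from \cite{parus} the choice of $g$ as a control function and the way
in which it yields the continuity of the flow. But we let $g$ vary along the
trajectories and only bound the derivative of $\log|g|$, as Kuo does for
$\log|x|$. The new point is lemma \ref{field}: a field with this property
exists on all levels of $F$ at once, and its construction needs a bound for
$df+\lambda\,dg$ only for small $\lambda$, where the hypothesis provides it.
Apart from the basic theory of Lipschitz differential equations, we use only
the classical fact that an analytic germ vanishing at the origin vanishes at
all nearby critical points.

\medskip
\begin{notation}
We write $F_t=f+tg$. Differentials are identified with rows of partial
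derivatives, so that $dF_t=df+t\,dg\in\K^n$ and $dF=(dF_t,g)\in\K^{n+1}$.
For $a,b\in\K^n$ we put $a\cdot b=\sum a_ib_i$ and $|a|^2=a\cdot\bar a$; over
$\R$ the bars are to be ignored. The relation $|\varphi|\ll|\psi|$ as
$p\to p_0$ means that for every $\eta>0$ we have $|\varphi|\le\eta|\psi|$ in
some neighbourhood of $p_0$.
\end{notation}

\bigskip
\section{Gradient Inequalities}\label{Ineq}
\bigskip

Let $B\subset\K^n$ be a closed ball centred at $0$, near which $f$ and $g$ are
analytic, and let $0<r\le1$. Put $B'=B\setminus g\inv(0)$ and
\begin{equation*}
m(x)=\min_{|t|\le2r}|dF_t(x)|,\qquad x\in B.
\end{equation*}
The function $m$ is Lipschitz, being the minimum of a family of functions with
a common Lipschitz constant. We begin by expressing the hypothesis in terms
of $m$.

\begin{lem}\label{unif}
Under the assumption of theorem \ref{triv}, if $B$ and $r$ are small enough,
then $|g|\le m$ on $B$ and
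\begin{equation}\label{omega}
\omega(\delta):=\sup\Big\{\frac{|g(x)|}{m(x)}\ :\ x\in B',\
|g(x)|\le\delta\Big\}\to0 \qquad\text{as}\quad\delta\to0,
\end{equation}
with the convention $\sup\emptyset=0$.
\end{lem}

\begin{proof}
Choose $B$ and $r$ so that on $B\times\{|t|\le2r\}$:
\begin{enumerate}
\item[(a)] \eqref{hyp} holds at each point where $f=g=0$;
\item[(b)] $2|g|^2\le|dF|^2$;
\item[(c)] $dF\ne0$ at each point where $F\ne0$.
\end{enumerate}
Here (b) comes from \eqref{hyp} at the origin, and (c) is the classical fact
quoted above. (If the semianalytic set $\{dF=0,\ F\ne0\}$ accumulated at the
origin, the curve selection lemma \cite{loj} would give an analytic arc
starting at the origin and otherwise lying in this set. On such an arc $F$ is
constant, hence zero, which is absurd.)

Since $|dF|^2=|dF_t|^2+|g|^2$, (b) gives $|g|\le|dF|/\sqrt2\le|dF_t|$. In
particular $|g|\le m$. If \eqref{omega} fails, there are $x_i\in B'$ with
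$g(x_i)\to0$ and $|g(x_i)|/m(x_i)\ge c>0$. Let the minimum $m(x_i)$ be attained
at $t_i$. By compactness we may assume that $(x_i,t_i)\to(x_0,t_0)$, and then
$g(x_0)=0$. We have
\begin{equation*}
c\le\frac{|g(x_i)|}{m(x_i)}\le\sqrt2\,\frac{|g(x_i)|}{|dF(x_i,t_i)|}.
\end{equation*}
The right-hand side tends to $0$, by (a) if $f(x_0)=0$ and by (c) if
$f(x_0)\ne0$. This is a contradiction.
\end{proof}
\medskip

We fix such $B$ and $r$. Note that $m>0$ on $B'$.

\begin{lem}\label{field}
There is a locally Lipschitz map $u:B'\times\{|t|\le r\}\to\K^n$ such that
\begin{equation}\label{three}
dF_t\cdot u=1,\qquad |dg\cdot u|\le\frac1r,\qquad |u|\le\frac1{rm}.
\end{equation}
\end{lem}

\begin{proof}
Put
\begin{equation}\label{def}
\lambda=-\frac{dF_t\cdot\overline{dg}}{|dg|^2+m^2},\qquad
a=dF_t+\lambda\,dg,\qquad N=\sqrt{|a|^2+m^2|\lambda|^2}.
\end{equation}
Then $N\ge rm$. This is clear if $|\lambda|\ge r$. If $|\lambda|\le r$, then
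$a=dF_{t+\lambda}$ with $|t+\lambda|\le2r$, so that $|a|\ge m\ge rm$ by the
definition of $m$. Hence
\begin{equation*}
u=\bar a/N^2
\end{equation*}
is well defined and locally Lipschitz. The choice of $\lambda$ gives
$a\cdot\overline{dg}=-m^2\lambda$, and therefore
\begin{equation}\label{ident}
dg\cdot\bar a=-m^2\bar\lambda,\qquad
dF_t\cdot\bar a=(a-\lambda\,dg)\cdot\bar a=N^2.
\end{equation}
Thus $dF_t\cdot u=1$, and
\begin{equation*}
|dg\cdot u|=\frac{m^2|\lambda|}{N^2}\le\frac mN\le\frac1r,\qquad
|u|=\frac{|a|}{N^2}\le\frac1N\le\frac1{rm}.\qedhere
\end{equation*}
\end{proof}
\medskip

\begin{rem}
The number $\lambda$ of \eqref{def} minimizes
$|dF_t+\lambda\,dg|^2+m^2|\lambda|^2$. This is the familiar device of damped
least squares \cite{lev}, or Tikhonov regularization. The vector field that we
shall integrate is $\p_t-gu$, and the two fields glued in \cite{parus} are its
extreme cases. Taking $\lambda=0$ gives Kuo's field, while replacing $m$ by $0$
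gives Parusi\'nski's field tangent to the levels of $g$. The
{\L}ojasiewicz-type inequality of \cite{parus} serves to deal with the values
of $\lambda$ that are not small. Here the term $m^2|\lambda|^2$ takes care of
them.
\end{rem}

\bigskip
\section{The Trivialization}\label{Triv}
\bigskip

\begin{proof}[Proof of theorem \ref{triv}]
Let $3R$ be the radius of $B$. For $t\in\K$ with $|t|<r\min(1,R)$ consider, in
the interior of $B'$, the differential equation
\begin{equation}\label{ode}
\dot y(s)=-t\,g(y(s))\,u(y(s),st),\qquad s\in[0,1].
\end{equation}
By \eqref{three} and $|g|\le m$, every solution satisfies
\begin{gather}
\frac d{ds}F(y,st)=dF_{st}(y)\cdot\dot y+t\,g(y)=0,\label{level}\\
\Big|\frac d{ds}\log|g(y)|\Big|\le|t|\,|dg\cdot u|\le1,\label{control}\\
|\dot y|\le R\,\frac{|g(y)|}{m(y)}\le R.\label{speed}
\end{gather}

Let $|x|<2R$ and $g(x)\ne0$. By \eqref{control} and \eqref{speed}, a solution
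passing through $x$ stays in the set
\begin{equation}\label{trap}
\{y\ :\ |y-x|\le R,\quad e\inv|g(x)|\le|g(y)|\le e|g(x)|\},
\end{equation}
which is a compact subset of the interior of $B'$. As the right-hand side of
\eqref{ode} is locally Lipschitz, the solution with $y(0)=x$ exists on all of
$[0,1]$, is unique, and depends continuously on $(x,t)$. Let $h_t(x)$ be its
value at $s=1$. In the same way, let $k_t(x)$ be the value at $s=0$ of the
solution with $y(1)=x$. If $g(x)=0$, put $h_t(x)=k_t(x)=x$.

By \eqref{speed} and \eqref{trap}, for all $|x|<2R$,
\begin{equation*}
|h_t(x)-x|\le R\,\omega(e|g(x)|),\qquad |k_t(x)-x|\le R\,\omega(e|g(x)|).
\end{equation*}
So, by \eqref{omega}, $h_t(x)$ and $k_t(x)$ are jointly continuous in $(x,t)$
also at the points where $g(x)=0$. Uniqueness of solutions gives
$k_t(h_t(x))=x=h_t(k_t(x))$ for $|x|<R$. Moreover $h_0=\mathrm{id}$, and
$h_t(0)=k_t(0)=0$ because $g(0)=0$. Hence $(x,t)\mapsto(h_t(x),t)$ is a germ of
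homeomorphism of $(\K^n\times\K,0)$. Finally, the equality $F(h_t(x),t)=f(x)$
follows from \eqref{level} if $g(x)\ne0$, and is evident if $g(x)=0$.
\end{proof}
\medskip

The application to the Milnor number is deduced as in \cite{parus}.

\begin{cor}\label{mu}
Let $f,g:(\C^n,0)\to(\C,0)$ be holomorphic. If, for small $t$, the germ
$F_t=f+tg$ has an isolated critical point at $0$ whose Milnor number does not
depend on $t$, then $F$ is topologically trivial.
\end{cor}

\begin{proof}
The theorem of L\^e and Saito \cite{le-saito} states that a holomorphic
$\mu$-constant family with $F(0,t)\equiv0$ satisfies $|\p F/\p t|\ll|dF|$ as
$(x,t)\to(0,t_0)$, for each small $t_0$. This is \eqref{hyp} for $x_0=0$.
For small $t$, the Milnor numbers of the critical points of $F_t$ in a fixed
small ball add up to $\mu(f)$, so $0$ is the only such point. Thus
$dF(x_0,t_0)\ne0$ for $x_0\ne0$, and if $g(x_0)=0$ then \eqref{hyp} holds by
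continuity.
\end{proof}

\bigskip
\section{Deformations with several parameters}\label{Several}
\bigskip

Families of isolated singularities that are linear in several parameters are
considered in \cite{men-per}, where the conclusion is that the zero sets are
homeomorphic. Under the assumption \eqref{hyp}, the proof above trivializes the
function itself, for any number of parameters.

\begin{thm}
Theorem \ref{triv} remains true for an analytic germ $g:(\K^n,0)\to(\K^p,0)$
and $F(x,t)=f(x)+t\cdot g(x)$, $t\in\K^p$.
\end{thm}

\begin{proof}
We still have $dF=(dF_t,g)$, so lemma \ref{unif} and its proof are unchanged.
In lemma \ref{field}, let $dg$ be the $p\times n$ Jacobian matrix, let $dg^*$
be its conjugate transpose, and take for $\lambda$ the row vector
\begin{equation*}
\lambda=-dF_t\,dg^*\,(dg\,dg^*+m^2I)\inv\in\K^p.
\end{equation*}
The matrix being inverted is positive definite, since $m>0$. Then
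$a=dF_t+\lambda\,dg=dF_{t+\lambda}$ satisfies $a\,dg^*=-m^2\lambda$. This gives
\eqref{ident}, and $N\ge rm$ and \eqref{three} follow as before. In section
\ref{Triv} it remains to replace $t\,g(y)$ by the scalar $t\cdot g(y)$. Its
modulus is at most $|t|\,|g(y)|$, so \eqref{level}--\eqref{speed} still hold,
and the rest of the proof applies word for word.
\end{proof}

\bigskip
\end{document}
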